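# Warnaar's generalized triple product identity by one telescoping sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Warnaar's two-variable extension of the Jacobi triple product identity. We apply an injective difference operator that keeps the product $ab$ fixed, and both sides become $1-ab/q$. No summation or transformation formula is used, not even Euler's identities or the $q$-binomial theorem. We also include the deduction of Warnaar's four infinite families of Ramanujan-type partial theta identities.

## 1. Introduction

Throughout, $0<|q|<1$. We write $(z;q)_n=\prod_{j=0}^{n-1}(1-zq^j)$ and $(z_1,\dots,z_s;q)_n=\prod_i(z_i;q)_n$, and we omit the base when it is $q$. As usual, $1/(q)_n=0$ for $n<0$. Put

$$\tau_n=(-1)^nq^{n(n-1)/2}\quad(n\in\mathbb Z),\qquad \theta(z)=\sum_{n\ge0}\tau_nz^n .$$

The central result of Warnaar's paper [14], from which its partial theta identities are derived, is the following.

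**Theorem A** ([14, Theorem 1.5]). *For all complex $a$ and $b$,*

$$1+\sum_{n\ge1}(-1)^nq^{n(n-1)/2}(a^n+b^n)=(q,a,b)_\infty\sum_{n\ge0}\frac{(ab/q)_{2n}\,q^n}{(q,a,b,ab)_n}. \tag{1}$$

The apparent singularities on the right are removable.

### Earlier proofs

* Warnaar [14] expands the right side into a fivefold sum and reduces it. He uses the finite $q$-binomial theorem, both of Euler's identities, and the $q$-Chu–Vandermonde sum twice.

* Andrews and Warnaar [2] prove a formula for $\theta(a)\theta(b)$ and deduce (1) from it. Wang and Ma [13] generalize this argument. This short route multiplies two expansions of $\theta$ that come from Heine's transformations, evaluates a terminating ${}_2\phi_1$, and then passes from the product formula to the sum formula.

* Berkovich [4] obtains the product formula from one of Gasper and Rahman. He also shows that (1) is equivalent to an identity of Schilling and Warnaar [11]. Ma [8] treats these identities by his $t$-coefficient method. Recently, Q. Chen [5] reproved the case $b=-a$ using Bailey pairs.

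* W. Y. C. Chen and Xia [6, §2] give a telescoping proof, which is the closest to ours. They fix $b$ and show that both sides satisfy
$$(1+aq)f(a)-(1-a^2q)f(aq)-(aq+a^2q)f(aq^2)=(q-1)a .$$
Their telescoping certificate contains an eight-term polynomial. Their equation also does not determine $f$, since constants solve its homogeneous form. They therefore iterate it, pass to a limit, and prove the case $a=0$ separately.

### What is new

The idea of proving (1) by telescoping is due to Chen and Xia. Our contribution is to shift $a$ and $b$ in opposite directions, which leads to the equation

$$(1+ab/q)f(a,b)+af(aq,b/q)+bf(a/q,bq)=1-ab/q. \tag{2}$$

This simplifies the proof in three ways.

1. The shifts fix $ab$, so the awkward factor $(ab/q)_{2n}/(ab)_n$ behaves as a constant.
2. The certificate is just $q^{-n}(1-q^n)(1-abq^{n-1})$ times the summand.
3. Equation (2) visibly has at most one power series solution, so there is no initial case to prove and no constant to determine.

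Section 2 is the whole proof of Theorem A. It uses no auxiliary $q$-series identity and no multiple sum.

Section 3 deduces Theorems 1.1–1.4 of [14]. That deduction is a streamlined form of Warnaar's, and we claim no novelty for its method. Theorem 1.1 is proved without quoting any result. For the other three we quote classical identities, which are stated where they are used.

## 2. Proof of Theorem A

Put $c=ab/q$ and

$$w_n=\frac{(c)_{2n}}{(q,cq)_n},\qquad E_n=(aq^n,bq^n)_\infty .$$

The two sides of (1) are

$$L=\theta(a)+\theta(b)-1,\qquad R=(q)_\infty\sum_{n\ge0}q^nw_nE_n .$$

We have $w_0=1$ and $w_n=(1-c)(cq^{n+1})_{n-1}/(q)_n$ for $n\ge1$. Thus $w_n$ and $E_n$ are entire in $(a,b)$ and are bounded on compact sets, uniformly in $n$. So $R$ is entire, as is $L$. Define

$$(Df)(a,b)=(1+c)f(a,b)+af(aq,b/q)+bf(a/q,bq).$$

The operator $D$ leaves the lowest-degree homogeneous part of a nonzero power series unchanged, so it is injective. **It therefore suffices to show that $DL=1-c=DR$.**

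**The left side.** From $\theta(z)=1-z\theta(qz)$ we get

$$D\,\theta(a)=(1+c)\theta(a)+\bigl(1-\theta(a)\bigr)+\bigl(b-c\,\theta(a)\bigr)=1+b .$$

By symmetry $D\,\theta(b)=1+a$. Since $D1=1+c+a+b$, we obtain $DL=1-c$.

**The right side.** We use the polynomial identity

$$\Bigl(1+\frac{uv}q\Bigr)(1-u)(1-v)+u(1-v)\Bigl(1-\frac vq\Bigr)+v(1-u)\Bigl(1-\frac uq\Bigr)=(1-uv)\Bigl(1-\frac{uv}q\Bigr). \tag{3}$$

Indeed, both sides are linear in $1/q$, with constant term $1-uv$ and slope $uv(uv-1)$.

Take $u=aq^n$ and $v=bq^n$. By the definition of $D$,

$$q^nDE_n=\Bigl[q^n(1+c)(1-u)(1-v)+u(1-v)\Bigl(1-\frac vq\Bigr)+v(1-u)\Bigl(1-\frac uq\Bigr)\Bigr]E_{n+1}.$$

Since $q^n(1+c)=1+uv/q-(1-q^n)(1-cq^n)$, identity (3) turns this into

$$q^nDE_n=(1-cq^{2n})(1-cq^{2n+1})E_{n+1}-(1-q^n)(1-cq^n)E_n .$$

Multiply by $w_n$. This factor depends only on $ab$, so it commutes with $D$. By the definition of $w_n$, the result is

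$$D(q^nw_nE_n)=G_{n+1}-G_n,\qquad G_n=(1-q^n)(1-cq^n)\,w_nE_n .$$

Now $G_0=0$, and $G_n\to(1-c)/(q)_\infty$ as $n\to\infty$. Summing over $n$ gives $DR=1-c$. ∎

**Jacobi's identity.** If $b=q/a$, then $c=1$ and $w_n=0$ for $n\ge1$. Since $\tau_{-n}=q^n\tau_n$, we have also proved

$$\sum_{m\in\mathbb Z}\tau_ma^m=(q,a,q/a)_\infty . \tag{4}$$

**Where $D$ comes from.** Let $Af=af(aq,b/q)$ and $Bf=bf(a/q,bq)$. Then $AB=BA=c$ and $D=(1+A)(1+B)$. The left side of (1) is obtained by applying the formal Poisson kernel

$$1+\sum_{n\ge1}\bigl((-A)^n+(-B)^n\bigr)=\frac{1-AB}{(1+A)(1+B)}$$

to the constant function $1$. Applying $D$ clears the denominator.

## 3. The four infinite families

From now on $a\ne0$ and $a\notin q^{\mathbb Z}$. Put

$$J=(q,a,q/a)_\infty,\qquad W_n=\frac{(q)_{2n}\,q^n}{(a)_{n+1}(q/a)_n}.$$

Given a sequence $\gamma_n$, define

$$\gamma_n^{(1)}=\gamma_n,\qquad \gamma^{(k+1)}_n=\sum_{j=0}^n\frac{q^{j^2+j}}{(q)_{n-j}}\,\gamma_j^{(k)} .$$

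For $k\ge2$ and $N_j=n_j+\dots+n_{k-1}$, this is the multisum that appears in [14]:

$$\gamma_n^{(k)}=\sum_{n_1,\dots,n_{k-1}\ge0}\frac{q^{N_1^2+\dots+N_{k-1}^2+N_1+\dots+N_{k-1}}\ \gamma_{n_{k-1}}}{(q)_{n-N_1}(q)_{n_1}\cdots(q)_{n_{k-2}}}.$$

We consider four cases. In (iii), fix a square root $q^{1/2}$.

| Case | Result in [14] | $\gamma_n$ | $\kappa$ |
|---|---|---|---|
| (i) | Theorem 1.1 | $1/(q)_n$ | $2k+1$ |
| (ii) | Theorem 1.2 | $1/(q^2;q^2)_n$ | $2k$ |
| (iii) | Theorem 1.3 | $1/\bigl((q)_n(-q^{1/2};q^{1/2})_{2n}\bigr)$ | $2k-\frac12$ |
| (iv) | Theorem 1.4 | $1/(q)_{2n}$ | $3k-1$ |

**Theorem B** (Warnaar). *In each case, for every $k\ge1$,*

$$\sum_{n\ge0}W_n\gamma_n^{(k)}=\Phi+\frac1J\sum_{1\le i<\kappa}(-1)^{i+1}a^iq^{\binom i2}F(q^i)\,\Psi_i .$$

*In cases (i)–(iii),*

$$\Phi=\sum_{n\ge0}a^nq^{(\kappa-1)\binom{n+1}2},\qquad F(z)=(z,q^\kappa/z,q^\kappa;q^\kappa)_\infty .$$

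*In case (iv),*

$$\Phi=\sum_{n\ge0}(-1)^na^{3n}q^{(2\kappa-3)(3n+1)n/2}\bigl(1-a^2q^{(2\kappa-3)(2n+1)}\bigr),$$

$$F(z)=(z,q^{2\kappa}/z,q^{2\kappa};q^{2\kappa})_\infty\,(q^{2\kappa}z^2,q^{2\kappa}/z^2;q^{4\kappa})_\infty .$$

*The series $\Psi_i$ is*

$$\Psi_i=\begin{cases}
\displaystyle\sum_{n\ge0}(-1)^{(\kappa+1)n}a^{\kappa n}q^{(\kappa-1)(\kappa n+2i)n/2}&\text{in (i), (ii)},\\[3mm]
\displaystyle\sum_{n\ge0}(-1)^na^{2\kappa n}q^{2(\kappa-1)(\kappa n+i)n}\bigl(1+a^{2\kappa-2i}q^{2(\kappa-1)(\kappa-i)(2n+1)}\bigr)&\text{in (iii)},\\[3mm]
\displaystyle1-\sum_{n\ge1}a^{2\kappa n-2i}q^{(2\kappa-3)(\kappa n-i)n}\bigl(1-a^{2i}q^{2(2\kappa-3)in}\bigr)&\text{in (iv)}.
\end{cases}$$

### 3.1. Two lemmas

We use the relations $\tau_{m+r}=\tau_m\tau_rq^{mr}$, $\tau_{-m}=q^m\tau_m$ and $\tau_{1-m}=-\tau_m$. For a sequence $(f_r)_{r\in\mathbb Z}$ with $f_{-r-1}=f_r$, set

$$\beta_n=\sum_{r=0}^nK_{n,r}f_r,\qquad K_{n,r}=\frac{\tau_r(1-q^{2r+1})}{(q)_{n-r}(q)_{n+r+1}} .$$

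**Lemma 1** (cf. [14, Proposition 3.1]). *If $\sum_{r\in\mathbb Z}|f_rz^r|<\infty$ for all $z\neq0$, then*

$$\sum_{n\ge0}W_n\beta_n=\sum_{r\ge0}f_ra^r+\frac1J\sum_{m\ge1}t_ma^m,$$

*where*

$$t_m=-\sum_{r\in\mathbb Z}f_r\tau_{m-r}=-\tau_m\sum_{j\in\mathbb Z}\tau_jf_{-j}\,q^{mj}.$$

*Moreover, $t_{-m}=-t_m$.*

*Proof.* For $r\geq 0$, apply Theorem A at the point $(aq^{r+1},q^{r+1}/a)$. Write the summation index on the right as $n-r$, and multiply by $\tau_{-r}$. This gives

$$J\sum_{n\ge r}W_nK_{n,r}=\sum_{m\in\mathbb Z}\tau_{-r-|m|}\,a^m .$$

Subtract $Ja^r=\sum_m\tau_{m-r}a^m$, which follows from (4). The terms with $m\le0$ cancel, so

$$\sum_{n\ge r}W_nK_{n,r}=a^r-\frac1J\sum_{m\ge1}(\tau_{m-r}+\tau_{m+r+1})a^m .$$

Multiply by $f_r$, sum over $r\ge0$, and use $f_{-r-1}=f_r$. The sums may be interchanged because $W_n=O(|q|^n)$, the $K_{n,r}$ are bounded, and

$$\sum_{m,r\in\mathbb Z}|f_r\tau_{m-r}a^m|=\sum_{r\in\mathbb Z}|f_ra^r|\sum_{j\in\mathbb Z}|\tau_ja^j|<\infty .$$

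The substitution $r\to-r-1$ in the definition of $t_m$ gives $t_{-m}=-t_m$. ∎

The next lemma is the standard step of the Bailey chain [1, 3, 9]. We write ${N\brack i}=(q)_N/((q)_i(q)_{N-i})$.

**Lemma 2.** *Replacing $f_r$ by $q^{r^2+r}f_r$ replaces $\beta_n$ by $\sum_{j=0}^nq^{j^2+j}\beta_j/(q)_{n-j}$.*

*Proof.* We need $\sum_{j=r}^nq^{j^2+j}K_{j,r}/(q)_{n-j}=q^{r^2+r}K_{n,r}$. With $j=r+i$, $N=n-r$ and $z=q^{2r+1}$, this says that

$$S_N(z):=\sum_{i=0}^N{N\brack i}z^iq^{i^2}(zq^{i+1})_{N-i}=1 .$$

The rule ${N\brack i}={N-1\brack i}+q^{N-i}{N-1\brack i-1}$ gives

$$S_N(z)=(1-zq^N)S_{N-1}(z)+zq^NS_{N-1}(zq).$$

Since $S_0=1$, the claim follows by induction. ∎

### 3.2. Proof of Theorem B

**Step 1: choice of $f$.** In cases (i)–(iii), take $f_r=q^{(\kappa-1)\binom{r+1}2}$. In case (iv), take

$$f_{3j}=f_{-3j-1}=(-1)^jq^{(2\kappa-3)j(3j+1)/2},\qquad f_{3j+1}=0\qquad(j\in\mathbb Z).$$

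In every case Lemma 1 applies, with

$$\sum_{r\ge0}f_ra^r=\Phi,\qquad t_m=-\tau_mF(q^m).$$

In (i)–(iii), the formula for $t_m$ is (4) in base $q^\kappa$. In (iv), it is the case $p=q^{2\kappa}$, $z=q^m$ of the quintuple product identity [7, Exercise 5.6]:

$$\sum_{j\in\mathbb Z}p^{j(3j+1)/2}(z^{-3j}-z^{3j+1})=(z,p/z,p;p)_\infty(pz^2,p/z^2;p^2)_\infty .$$

**Step 2: $\beta_n=\gamma_n^{(k)}$.** In each case, increasing $k$ by one multiplies $f_r$ by $q^{r^2+r}$. By Lemma 2, it is enough to treat $k=1$.

For (i), start from the constant sequence $f_r=1$. Direct calculation gives

$$(1-q^n)K_{n,r}=H_r-H_{r+1},\qquad H_r=\frac{\tau_r(1-q^r)}{(q)_{n-r}(q)_{n+r}} .$$

Since $H_0=H_{n+1}=0$, this sequence has $\beta_n=0$ for $n\ge1$, while $\beta_0=1$. By Lemma 2, the sequence $f_r=q^{r^2+r}$ then has $\beta_n=1/(q)_n$, as required.

For the other cases, write $1-q^{2r+1}=(1-q^{n+r+1})-q^{2r+1}(1-q^{n-r})$ and use $\tau_{-r-1}=-q^{2r+1}\tau_r$. This gives

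$$(q)_{2n}\,\beta_n=\sum_{r\in\mathbb Z}\tau_rf_r{2n\brack n-r}.$$

For $k=1$, the claims $\beta_n=\gamma_n$ in (ii), (iii) and (iv) therefore read

$$\sum_r(-1)^rq^{r^2}{2n\brack n-r}=(q;q^2)_n,\qquad \sum_r(-1)^rq^{r(3r-1)/4}{2n\brack n-r}=(q^{1/2};q)_n,$$

$$\sum_j\left(q^{j(6j-1)}{2n\brack n-3j}-q^{(2j+1)(3j+1)}{2n\brack n-3j-1}\right)=1 .$$

These are classical identities of Gauss and Rogers [10]. They are the Bailey pairs E(1), G(1) and A(1) in Slater's list [12].

**Step 3: grouping terms.** It remains to show that

$$\sum_{m\ge1}t_ma^m=\sum_{1\le i<\kappa}t_ia^i\Psi_i .$$

Recall that $t_{-m}=-t_m$, so $t_0=0$. The product formulas give $F(q^\kappa z)=-F(z)/z$ in (i)–(iii), and $F(q^{2\kappa}z)=F(z)/(q^{2\kappa}z^3)$ in (iv).

In (i) and (ii), it follows that $t_{m+\kappa}=(-1)^{\kappa+1}q^{(\kappa-1)(m+\kappa/2)}t_m$. Hence $t_m=0$ when $\kappa\mid m$, and

$$t_{\kappa n+i}=(-1)^{(\kappa+1)n}q^{(\kappa-1)(\kappa n+2i)n/2}\,t_i .$$

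Summing over $m=\kappa n+i$ with $n\geq0$ gives $t_ia^i\Psi_i$.

In (iii), $2\kappa$ is an odd integer and $t_{m+2\kappa}=-q^{2(\kappa-1)(m+\kappa)}t_m$. Hence $t_m=0$ when $2\kappa\mid m$, and

$$t_{2\kappa n\pm i}=\pm(-1)^nq^{2(\kappa-1)(\kappa n\pm i)n}\,t_i .$$

In (iv), $t_{m+2\kappa}=q^{(2\kappa-3)(m+\kappa)}t_m$ and $F(q^\kappa)=0$. Hence $t_m=0$ when $\kappa\mid m$, and

$$t_{2\kappa n\pm i}=\pm q^{(2\kappa-3)(\kappa n\pm i)n}\,t_i .$$

In these last two cases, summing over $m=2\kappa n+i$ with $n\ge0$ and over $m=2\kappa n-i$ with $n\ge1$ gives $t_ia^i\Psi_i$. ∎
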